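\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm,enumitem}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}
\newtheorem{que}[thm]{Question}

\newcommand{\F}{\mathbb{F}}

\title{On generalized Ramsey numbers of Erd\H{o}s and Rogers:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For integers $2\le s<t$, the Erd\H{o}s--Rogers function $f_{s,t}(n)$ is the
largest $m$ such that every $K_t$-free graph of order $n$ has $m$ vertices
spanning no $K_s$. Dudek, Retter and R\"odl proved that
$f_{s,s+1}(n)\le c(s)(\log n)^{4s^2}\sqrt n$. We give an elementary proof of
about one page, which also lowers the exponent $4s^2$ to $3$. The vertices of
our graph are lines in an affine space over a field of logarithmic size.
Because pairwise intersecting lines are concurrent or coplanar, the graph is
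$K_{s+1}$-free for every outcome of the random choices. There is no deletion
step, and one union bound finishes the proof. We also give a short proof of the
same authors' bound $f_{s,s+2}(n)\le c(s)\sqrt n$.
\end{abstract}

\section{Introduction}

Call a set of vertices in a graph $G$ \emph{$s$-independent} if it spans no
copy of $K_s$, and write $\alpha_s(G)$ for the maximum size of such a set. For
$2\le s<t$, the function of Erd\H{o}s and Rogers~\cite{ERog} is
$$
f_{s,t}(n)=\min\{\alpha_s(G): |V(G)|=n \text{ and } K_t\not\subseteq G\}.
$$
When $s=2$, estimating it amounts to estimating the off-diagonal Ramsey
numbers. To prove $f_{s,t}(n)<u$, one has to find a $K_t$-free graph on $n$
vertices in which any $u$ vertices span a $K_s$.

The most studied case is $t=s+1$. Bollob\'as and Hind~\cite{BH} observed a
lower bound of order $\sqrt n$. Following the upper bounds
in~\cite{ERog,BH,KR,KR2}, Dudek and R\"odl~\cite{DR} obtained $O(n^{2/3})$ for
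every $s$, and Wolfovitz~\cite{Wo} came within a polylogarithmic factor of
$\sqrt n$ for $s=3$. Dudek, Retter and R\"odl~\cite{DRR} then showed that for
all $s\ge3$,
\begin{equation}\label{eq:DRR}
f_{s,s+1}(n)\le c(s)(\log n)^{4s^2}\sqrt n .
\end{equation}
Mubayi and Verstra\"ete~\cite{MV} improved this to $O(\sqrt n\log n)$.
Recently Morris, Sahasrabudhe and Verstra\"ete~\cite{MSV} determined the true
order, which is $\sqrt{n\log n}$.

Each of the proofs in~\cite{Wo,DRR,MV,MSV} first builds a graph that contains
copies of $K_{s+1}$, then deletes edges to destroy them, and must finally show
that every large set keeps a $K_s$. In~\cite{DRR} this takes three rounds of
random choices, Chernoff bounds and the Local Lemma. The proof in~\cite{MV}
uses the Hermitian unital, Janson's inequality and again the Local Lemma. The
proof in~\cite{MSV} uses no algebra, but it has to bound the number of pairs at
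distance at most two inside every vertex set of the relevant size, and then
control the deletions by exposing the construction in a random order.

In this paper we prove \eqref{eq:DRR}, in the following stronger form, with a
graph from which nothing has to be deleted.

\begin{thm}\label{thm:s1}
Let $s\ge2$. There is $c=c(s)$ such that for all $n\ge 2$,
$$
f_{s,s+1}(n)\le c(\log n)^3\sqrt n .
$$
\end{thm}

\noindent
The bounds in~\cite{MV,MSV} are sharper, and our contribution is the proof. It
consists of a greedy packing and one union bound, and the only theorem it
quotes is Bertrand's postulate.

Several ingredients come from earlier work. Splitting the cliques of a finite
geometry at random into $s$ classes is the idea of Dudek and R\"odl~\cite{DR}.
Placing each vertex in only polylogarithmically many large cliques goes back
to~\cite{Wo,DRR}, and lines serve as vertices in~\cite{MaV,JS,MV}. Mubayi and
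Verstra\"ete~\cite{MV2} treated a related problem with a hypergraph of Behrend
type, which has no unwanted triangles to begin with but costs a factor
$\exp((\log n)^{1/2+o(1)})$. The step that appears to be new is to work in high
dimension over a small field. There every edge lies in just one large clique
(the lines through a point) and one small clique (the lines in a plane), and we
split the cliques of \emph{both} kinds.

For $t=s+2$, the second theorem of~\cite{DRR} removes the logarithmic factor
when $s\ge4$. We include a short proof of this as well.

\begin{thm}\label{thm:s2}
Let $s\ge2$. There is $c=c(s)$ such that for all $n\ge 1$,
$$
f_{s,s+2}(n)\le c\sqrt n .
$$
\end{thm}

\noindent
Here Gowers and Janzer~\cite{GJ} and Janzer and Sudakov~\cite{JS} have since
saved a power of $n$ by more involved arguments.

Section~\ref{sec:A} collects the geometric facts, and Section~\ref{sec:G} uses
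them to construct the graph. In Section~\ref{sec:proofs} we choose the
parameters for Theorem~\ref{thm:s1} and then prove Theorem~\ref{thm:s2} by a
planar variant. Logarithms are natural, and $[s]=\{1,\dots,s\}$.

\section{The Affine Space $\F_p^d$}\label{sec:A}

Fix integers $s,d\ge2$ and a prime $p$. Lines and planes are affine subspaces
of $\F_p^d$ of dimension one and two. A line has $p$ points, and within a plane
each point lies on $p+1$ lines. Two distinct lines $L,M$ that meet have one
common point and lie in one common plane, denoted by $\langle L,M\rangle$.
There are at least $p^{2d-2}$ lines, for instance
$\{(\lambda,\lambda a+b):\lambda\in\F_p\}$ with $a,b\in\F_p^{d-1}$.

A \emph{flag} is either a pair $(L,x)$, where $x$ is a point on the line $L$,
or a pair $(L,\Pi)$, where $\Pi$ is a plane containing $L$. A \emph{star} is a
set $S$ of $s$ lines through a common point $x$. We say that $S$ \emph{uses}
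the flags
$$
(L,x)\quad\text{and}\quad(L,\langle L,M\rangle),\qquad L,M\in S,\ L\ne M .
$$
Thus a star uses at most $s^2$ flags.

\begin{lem}\label{lem:A}
Let $u=2s^3p^{d+1}$. The lines of $\F_p^d$ have the following properties.
\begin{enumerate}[label=(P\arabic*)]
\item\label{P:1} Pairwise intersecting lines all pass through one point or all
lie in one plane.
\item\label{P:2} Every set $U$ of $u$ lines contains $\frac{pu}{2s}$ stars, no
two of which use the same flag.
\end{enumerate}
\end{lem}

\noindent
Property~\ref{P:1} is classical; it is familiar from the description of the
cliques in Grassmann graphs (see, e.g.,~\cite{BCN}).

\begin{proof}
\emph{\ref{P:1}:} If the lines have no common point, take two of them, $L$ and
$M$, and a third line $N$ that misses the point $L\cap M$. Then $N$ meets $L$
and $M$ in different points, so it lies in $\langle L,M\rangle$. A line not
contained in this plane has at most one point in it, and hence cannot meet all
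of $L$, $M$ and $N$.

\emph{\ref{P:2}:} Take a maximal family of stars in $U$ no two of which use the
same flag, and suppose that it has fewer than $\frac{pu}{2s}$ members. Call a
flag \emph{free} if no member uses it. Of the $pu$ flags $(L,x)$ with $L\in U$,
more than half are free. So for some point $x$ the set
$$
W=\{L\in U: x\in L\text{ and }(L,x)\text{ is free}\}
$$
has more than $pu/(2p^d)=s^3p^2$ elements.

For distinct $L,M\in W$, say that $L$ \emph{blocks} $M$ if
$(L,\langle L,M\rangle)$ is not free. The line $L$ belongs to at most $p$ stars
of the family, one for each of its points. Hence $(L,\Pi)$ is free for all but
at most $sp$ planes $\Pi\supseteq L$. Each of these planes contains $p$ other
lines through $x$, so $L$ blocks at most $sp^2$ lines. In a uniformly random
$s$-subset of $W$, the expected number of pairs $(L,M)$ such that $L$ blocks
$M$ is therefore at most
$$
s(s-1)\cdot\frac{sp^2}{|W|-1}<1 .
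$$
Some $s$-subset of $W$ thus has no such pair. It is a star that uses only free
flags, contrary to maximality.
\end{proof}

\section{The Graph $G$}\label{sec:G}

The two parts of Lemma~\ref{lem:A} give the two properties that we need.

\begin{lem}\label{lem:G}
Let $u=2s^3p^{d+1}$, and suppose that $2\le n\le p^{2d-2}$ and
$p\ge2s^{s^2+1}\log n$. Then some graph $G$ on $n$ vertices has the following
properties.
\begin{enumerate}[label=(G\arabic*)]
\item\label{G:1} $G$ is $K_{s+1}$-free.
\item\label{G:2} Any $u$ vertices of $G$ span a $K_s$.
\end{enumerate}
\end{lem}

\begin{proof}
Let the vertices be any $n$ lines of $\F_p^d$. Give each flag a color
$\chi(\cdot,\cdot)\in[s]$, uniformly and independently at random. Join two
distinct lines $L$ and $M$ if they meet and their common point $x$ and common
plane $\Pi$ satisfy
\begin{equation}\label{eq:edge}
\chi(L,x)\ne\chi(M,x)\qquad\text{and}\qquad\chi(L,\Pi)\ne\chi(M,\Pi).
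\end{equation}

\emph{\ref{G:1}:} By~\ref{P:1}, the lines of a clique have a common point or a
common plane; call it $Z$. By~\eqref{eq:edge}, the colors $\chi(L,Z)$ of these
lines are distinct. So for every $\chi$, a clique has at most $s$ vertices.

\emph{\ref{G:2}:} A star $\{L_1,\dots,L_s\}\subseteq V(G)$ is a clique if every
flag $(L_i,Z)$ that it uses receives color $i$. This event has probability at
least $s^{-s^2}$. Given a set $U$ of $u$ vertices, the events for the stars
in~\ref{P:2} depend on disjoint sets of flags, and so are mutually independent.
Hence
$$
\Pr\big(K_s\not\subseteq G[U]\big)\le\big(1-s^{-s^2}\big)^{pu/(2s)}
\le\exp\Big\{-\frac{pu}{2s^{s^2+1}}\Big\}\le n^{-u}.
$$
There are $\binom nu<n^u$ sets $U$, so \ref{G:2} holds with positive
probability.
\end{proof}

\section{Proof of Theorems \ref{thm:s1} and \ref{thm:s2}}\label{sec:proofs}

We use Bertrand's postulate in the following form: for every real $y\ge1$, the
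interval $[y,2y]$ contains a prime.

\begin{proof}[Proof of Theorem~\ref{thm:s1}]
Choose a prime $p$ with $2s^{s^2+1}\log n\le p\le4s^{s^2+1}\log n$, and let
$d\ge2$ be the integer with $p^{d-2}<\sqrt n\le p^{d-1}$. By
Lemma~\ref{lem:G},
\[
f_{s,s+1}(n)<2s^3p^{d+1}<2s^3p^3\sqrt n
\le128\,s^{3s^2+6}(\log n)^3\sqrt n .\qedhere
\]
\end{proof}

The rest of this section is needed only for Theorem~\ref{thm:s2}. We now work
in $\F_p^2$ with $p$ large and color only the flags $(L,x)$. A
\emph{quadrilateral} is a set of four pairwise intersecting nonvertical lines,
no three of them concurrent. Its \emph{corners} are the six points of
intersection. As in~\cite{MaV,JS,MV}, cliques will be controlled by the absence
of quadrilaterals. Those papers obtain this from the Hermitian unital, but for
our purpose a few generic vertical lines are enough.

\begin{lem}\label{lem:Q}
Let $k\ge1$ be an integer and $p>4k^6$ a prime. There is a $k$-element set
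$A\subseteq\F_p$ such that no quadrilateral has all its corners in
$A\times\F_p$.
\end{lem}

\begin{proof}
Consider a quadrilateral $L_0,L_1,L_2,L_3$, where $L_i$ is the graph of the
affine function $g_i$. For $\{i,j,l\}=\{1,2,3\}$, let $x_i$ and $y_i$ be the
first coordinates of $L_0\cap L_i$ and $L_j\cap L_l$, respectively. Two corners
on the same nonvertical line have different first coordinates, so the three
sets $\{x_i,y_i\}$ are pairwise disjoint. We have
$g_i(X)-g_0(X)=m_i(X-x_i)$ with $m_i\ne0$, and therefore
$m_j(y_i-x_j)=m_l(y_i-x_l)$. Multiplying these three equations cyclically and
cancelling $m_1m_2m_3$ gives Menelaus' relation $Q=0$, where
$$
Q=(y_1-x_2)(y_2-x_3)(y_3-x_1)-(y_1-x_3)(y_2-x_1)(y_3-x_2).
$$

Now replace each of the six variables of $Q$ by one of the indeterminates
$z_1,\dots,z_k$, in every way that keeps the three sets $\{x_i,y_i\}$ pairwise
disjoint. This gives at most $k^6$ cubic polynomials. None is zero, because
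further identifying each $y_i$ with $x_i$ turns $Q$ into
$2(x_1-x_2)(x_2-x_3)(x_3-x_1)$, and $p$ is odd. The product of these
polynomials and of all $z_i-z_j$ with $i<j$ is a nonzero polynomial of degree
at most $4k^6<p$. It therefore takes a nonzero value at some point of $\F_p^k$,
and the coordinates of that point form the required set $A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:s2}]
By enlarging $c$, we may assume that $n$ is large. Put
$k=\lceil2s^{s+1}\log n\rceil$ and choose a prime $p$ with
$\sqrt n\le p\le2\sqrt n$. Then $p>4k^6$, so we may take $A$ from
Lemma~\ref{lem:Q}. Let the vertices be any $n$ of the $p^2$ nonvertical lines.
Color the flags $(L,x)$ at random as before, and join $L$ and $M$ if they meet
at a point $x\in A\times\F_p$ with $\chi(L,x)\ne\chi(M,x)$.

Suppose that $K$ is a clique of $s+2\ge4$ lines. By the choice of $A$ it
contains no quadrilateral, so three of its lines pass through a point $x$. We
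argue as in~\cite{DRR}, with points and lines interchanged. At most $s$ lines
of $K$ contain $x$, since their colors at $x$ differ, so two lines $M,M'\in K$
miss $x$. At least two of the three lines through $x$ avoid the point
$M\cap M'$. These two form a quadrilateral with $M$ and $M'$, a contradiction.
Thus the graph is always $K_{s+2}$-free.

Let $U$ be a set of $u=2sp$ vertices. For each $a\in A$, sort the lines of $U$
into $p$ classes according to where they meet $\{a\}\times\F_p$. After
discarding fewer than $s$ lines from each class, we can split the classes into
disjoint stars, at least $p$ in total. Over all $a\in A$ this gives at least
$kp$ stars, no two of which use the same flag $(L,x)$. They are cliques
independently, each with probability at least $s^{-s}$. So $U$ spans no $K_s$
with probability at most $\exp\{-kp/s^s\}\le n^{-u}$. Since $\binom nu<n^u$, we
conclude that $f_{s,s+2}(n)<u\le4s\sqrt n$.
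\end{proof}

\section{Concluding Remarks}

The construction of Section~\ref{sec:G} is not special to cliques. Let $F$ be a
graph on $[s]$, and in~\eqref{eq:edge} require both pairs of colors to be edges
of $F$. A clique of $G$ now yields a clique of the same size in $F$, and a star
colored as in the proof of~\ref{G:2} induces a copy of $F$. The same
calculation therefore proves the following.

\begin{obs}
For every $K_t$-free graph $F$ with at least two vertices there is $c=c(F)$
such that, for all $n\ge2$, some $K_t$-free graph on $n$ vertices has an
induced copy of $F$ in every set of at least $c(\log n)^3\sqrt n$ vertices.
\end{obs}

\noindent
For comparison, it is shown in~\cite{MSV} that sets of size
$O(\sqrt{n\log n})$ suffice for a copy of $F$.

Of the three logarithms in Theorem~\ref{thm:s1}, two come from the bound $sp^2$
on the number of blocked lines. The third is lost only in rounding $\sqrt n$ up
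to a power of $p$. Finally, the coloring $\chi$ is the one random object in the
construction, and \ref{G:1} holds however it is chosen. This suggests a
question.

\begin{que}
Is there an explicit coloring of the flags for which the graph $G$ of
Section~\ref{sec:G} satisfies $\alpha_s(G)\le n^{1/2+o(1)}$?
\end{que}

\end{document}
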